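\documentclass[letterpaper]{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\bra}[2]{\langle#1,#2\rangle}
\newcommand{\RR}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dbs}{^{**}}
\newcommand{\toto}{\rightrightarrows}
\newcommand{\lr}{\Longrightarrow}
\newcommand{\wh}{\widehat}
\newcommand{\qt}{\widetilde q}
\newcommand{\half}{\tfrac12}
\newcommand{\fourth}{\tfrac14}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\intr}{int}
\DeclareMathOperator{\conv}{conv}
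\DeclareMathOperator{\lin}{lin}

\title{Quasidensity, the sum theorem and reflexivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Simons proved a sum theorem for closed, monotone, quasidense multifunctions. We determine where quasidensity can be omitted from its hypotheses. The sum theorem holds for all maximally monotone multifunctions on a Banach space if, and only if, the space is reflexive. More generally, it holds whenever one summand has its domain in a given closed convex set if, and only if, the bounded parts of that set are weakly compact. On a nonreflexive space, every maximally monotone multifunction whose domain has an interior point occurs in a counterexample, unless it is a continuous skew operator plus a constant. The counterexamples all come from one theorem, which also shows that every nonempty compact subset of a nonreflexive space is a Hausdorff limit of domains of maximally monotone multifunctions. We deduce that reflexivity is necessary, as well as sufficient, for all maximally monotone multifunctions to be quasidense, to be of type (ANA), or to have domains with convex closures.
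\end{abstract}

\section{Introduction}
After the preliminaries of Section~\ref{NOTsec}, the paper has three parts. Sections~\ref{PUSHsec} and \ref{CAUCHYsec} construct a ``Cauchy sequence of monotone sets with no limit''. Section~\ref{DOMsec} turns this sequence into a maximally monotone multifunction whose domain is nearly finite. Sections~\ref{SUMsec} and \ref{ANAsec} give the consequences for sums and for negative alignment. We describe the last part first, since it needs the least notation.

Let $E$ be a nonzero real Banach space and $S,T\colon E \toto E^*$ be maximally monotone, with
\begin{equation}\label{CQ}
D(S) \cap \intr D(T) \ne \emptyset.
\end{equation}
Rockafellar proved in \cite{RSUM} that $S + T$ is maximally monotone if $E$ is reflexive. Simons proved in \cite[Theorem~8.4]{DENS} that, for any $E$, if $S$ and $T$ are quasidense then $S + T$ is maximally monotone and quasidense. This contains Rockafellar's theorem, because quasidensity is automatic in a reflexive space \cite[Theorem~7.4(b)]{DENS}.

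Whether \eqref{CQ} alone suffices was settled in the negative by Yang \cite{YANG}. He gave counterexamples on every space that has a subspace or a quotient isomorphic to $c_0$ or $\ell_1$. It follows that the sum theorem characterizes reflexivity among Banach lattices and among spaces with an unconditional basis. Bo\c{t} \cite{BOT} simplified the example on $c_0$, and pointed out that the closure of its domain is not convex. These results do not reach, for instance, the spaces of codimension one in their biduals, such as James's space, for which the question is posed in \cite[P099]{MECA}.

In Theorem~\ref{EXACTthm} we settle the question for every space, and indeed for every closed convex set $C \subset E$. The sum theorem holds for all maximally monotone $S$ and $T$ with $D(S) \subset C$ if, and only if, $C$ meets each closed ball in a weakly compact set. In that case the whole conclusion of \cite[Theorem~8.4]{DENS} holds, with no quasidensity assumption on either summand. The case $C = E$ shows that \emph{the sum theorem holds in $E$ if, and only if, $E$ is reflexive}.

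One might still hope for a sum theorem when $T$ is well enough behaved. Theorem~\ref{PARTNERthm} rules this out. Suppose that $E$ is not reflexive and $\intr D(T) \ne \emptyset$. Then $S + T$ is maximally monotone for all maximally monotone $S$ satisfying \eqref{CQ} only in the trivial case in which $T$ is a continuous skew linear operator plus a constant.

Theorem~\ref{REFLthm} shows that each of the other main consequences of quasidensity also fails, for some maximally monotone multifunction, in \emph{every} nonreflexive space. In particular, every such space carries a maximally monotone multifunction that is not quasidense. For these multifunctions quasidensity is the same as Gossez's type (D) (see \cite{ASD,QMM}), so this answers a question of Borwein \cite[Section~4, Question~3]{FIFTY}. Examples were known in spaces containing $c_0$, $\ell_1$, James's space or its dual: see Bueno--Svaiter \cite{BS} and Bauschke--Borwein--Wang--Yao \cite{BBWY}. Theorem~\ref{REFLthm} also answers \cite[Problem~11.10]{DENS}, on type (ANA), and \cite[Problems~5.3 and 5.9]{SURVEY}, on type (FPV) and strong maximality, space by space. For $c_0$, the answer on type (FPV) is in \cite{BOT}, and the other two can be read off from the estimates there.

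The counterexamples are short deductions from Theorem~\ref{DOMthm}, which is the main result of the second part. A special case is this: \emph{if $E$ is not reflexive, $F \subset E$ is finite and nonempty and $\eps > 0$, then there is a maximally monotone $S$ such that $D(S)$ contains $F$ and lies within $\eps$ of $F$.}

Finally, we discuss the first part. Yang's examples rest on a curve in an auxiliary Hilbert space whose limit corresponds to no point of $E \times E^*$. Two copies of the curve are placed on either side of a slab, and the missing limit keeps the domain out of the slab. The proof of Theorem~\ref{DOMthm} follows the same pattern. The difference is in how the missing limit is produced. In \cite{YANG} it comes from infinitely many independent triangular blocks. We use only one triangular sequence, of the kind that James \cite{JAMES} and Pt\'ak \cite{PTAK} found in every nonreflexive space, and we use it over and over on different scales (Lemma~\ref{PUSHlem}). The resulting monotone sets are fitted together as one $L$--positive set, in the sense of \cite{DENS}, in $\RR \times X \times X^*$. Our examples depend on Zorn's lemma and so, unlike those of \cite{YANG,BOT}, they are not explicit.

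\section{Notation and known results}\label{NOTsec}
\begin{definition}
All Banach spaces are real. We write $E_1$ for the closed unit ball of $E$, and $\wh x$ for the canonical image of $x \in E$ in $E\dbs$. For $(x,x^*) \in E \times E^*$ we put $q(x,x^*) := \bra{x}{x^*}$, whatever the space $E$. A nonempty set $A \subset E \times E^*$ is \emph{monotone} if $q \ge 0$ on $A - A$. A point $b$ is \emph{monotonically related} to $A$ if $\inf q(A - b) \ge 0$.

The graph, domain and range of $S\colon E \toto E^*$ are $G(S)$, $D(S)$ and $R(S)$, and we apply the same adjectives to $S$ as to $G(S)$. Following \cite{DENS}, $S$ is \emph{quasidense} if, for all $(x,x^*) \in E \times E^*$,
\[\inf_{(s,s^*) \in G(S)}\big[\half\|s - x\|^2 + \half\|s^* - x^*\|^2 + \bra{s - x}{s^* - x^*}\big] \le 0.\]
The Fitzpatrick function of $S$ is
\[\varphi_S(x,x^*) := \sup_{(s,s^*) \in G(S)}\big[\bra{s}{x^*} + \bra{x}{s^*} - \bra{s}{s^*}\big].\]
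The Fenchel conjugate of a function on $E \times E^*$ is regarded as a function on $E^* \times E\dbs$, and $\pi_1(x,x^*) := x$.
\end{definition}

Every quadratic form $p$ on a real vector space satisfies
\begin{equation}\label{QUAD}
p\big((1 - \theta)u + \theta v\big) = (1 - \theta)p(u) + \theta p(v) - \theta(1 - \theta)p(u - v).
\end{equation}
We will use two theorems of Rockafellar. The normal cone multifunction of a nonempty closed convex set is maximally monotone \cite{RSUB}, and a maximally monotone multifunction is locally bounded at each interior point of its domain \cite{RLOC}.

The following lemma is needed only for Theorem~\ref{WKthm}. Part (a) is in \cite[Lemma~6.3]{DENS}. Part (b) is due to Simons and Z\u{a}linescu, and is in \cite[Lemma~8.1]{DENS}. Part (c) combines \cite[Theorem~4.8(b), Theorem~5.2 and Lemma~7.3]{DENS}; see also Voisei--Z\u{a}linescu \cite{VZ}.

\begin{lemma}\label{KNOWNlem}
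{\rm(a)} Let $S$ be maximally monotone. Then $\varphi_S$ is proper, convex and lower semicontinuous, $\varphi_S \ge q$, and $\varphi_S = q$ on $G(S)$. Furthermore, ${\varphi_S}^*(x^*,\wh x) \ge \bra{x}{x^*}$, with equality exactly when $(x,x^*) \in G(S)$.

\noindent{\rm(b)} Let $f,g$ be proper, convex and lower semicontinuous on $E \times E^*$, and $\bigcup_{\lambda > 0}\lambda[\pi_1\dom f - \pi_1\dom g]$ be a closed linear subspace of $E$. Suppose that $h(x,x^*) := \inf_{u^* \in E^*}[f(x,x^* - u^*) + g(x,u^*)]$ is never $-\infty$. Then $h$ is proper and convex, and
\[h^*(x^*,x\dbs) = \min\nolimits_{u^* \in E^*}\big[f^*(x^* - u^*,x\dbs) + g^*(u^*,x\dbs)\big].\]
{\rm(c)} Let $h$ be proper and convex, $h \ge q$ on $E \times E^*$, and $h^*(x^*,x\dbs) \ge \bra{x^*}{x\dbs}$ on $E^* \times E\dbs$. Then $\{(x,x^*)\colon h^*(x^*,\wh x) = \bra{x}{x^*}\}$ is maximally monotone and quasidense.
\end{lemma}

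\section{Pushing a monotone set}\label{PUSHsec}
In this section and the next, $X$ is a Banach space and $H$ is a bounded subset of $X$ that is not relatively weakly compact. Our first lemma is a variant of the criterion of James and Pt\'ak \cite{JAMES,PTAK}. We give the proof because the value on the diagonal matters.

\begin{lemma}[Triangular sequences]\label{TRIlem}
There exist a sequence $\{x_n\}_{n \ge 1}$ in $H$ and a bounded sequence $\{g_n\}_{n \ge 1}$ in $X^*$ such that
\begin{equation}\label{TRI}
\bra{x_n}{g_m} \ge 1\ \ (m < n),\qquad \bra{x_n}{g_n} = \fourth,\qquad \bra{x_n}{g_m} = 0\ \ (m > n).
\end{equation}
\end{lemma}
\begin{proof}
The weak$^*$ closure of $\wh H$ contains a point $x\dbs \notin \wh X$. Let $d := \dist(x\dbs,\wh X) > 0$. Suppose that $x_k \in H$ and $f_k \in X^*$, with $\bra{f_k}{x\dbs} = 2$, have been chosen for $k < n$. Let $V := \lin\{x_k\colon k < n\}$. The restriction of $x\dbs$ to $V^\perp$ has norm $\dist(x\dbs,\wh V) \ge d$. So there exists $f_n \in V^\perp$ such that $\|f_n\| \le 3/d$ and $\bra{f_n}{x\dbs} = 2$. By the choice of $x\dbs$, there then exists $x_n \in H$ such that $\bra{x_n}{f_m} \ge 1$ for all $m \le n$. Now put $\alpha_n := 1/(4\bra{x_n}{f_n}) \in \,]0,\fourth]$ and $g_n := \alpha_nf_n + (1 - \alpha_n)f_{n+1}$.
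\end{proof}

\begin{notation}\label{Qnot}
We fix these sequences, and write $Q$ for the closed convex hull of $\{0,x_1,x_2,\dots\}$. From \eqref{TRI} and the boundedness of $\{g_n\}$,
\begin{equation}\label{QPOS}
x \in Q \quad\lr\quad \bra{x}{g_n} \ge 0\ \hbox{ for all } n,\ \hbox{ and }\ \bra{x}{g_n} \to 0.
\end{equation}
Let $P := Q \times X^*$ and, for $R > 0$, $P_R := \{(x,x^*) \in P\colon \|x^*\| \le R\}$.
\end{notation}

Lemma~\ref{PUSHlem} will be used in Theorem~\ref{CAUCHYthm}, and it is the only step of the construction that needs \eqref{TRI}. The point is that $R$ can be as large, and $\delta$ as small, as we please.

\begin{lemma}[The pushing lemma]\label{PUSHlem}
Let $R,\delta > 0$ and $A$ be a monotone subset of $P_R$. Then there exists a bounded monotone subset $A'$ of $P$ such that, for all $b \in P_R$,
\begin{equation}\label{PUSH}
\inf q(A - b) - 5\delta \le \inf q(A' - b) \le \inf q(A - b) - \delta.
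\end{equation}
\end{lemma}
\begin{proof}
Choose $\lambda \in \,]0,1[\,$ so that $2\lambda R\diam Q \le \delta$, and let $\nu := 12\delta/\lambda$. For $a = (x,x^*) \in A$ and $n \ge 1$, let
\[a_n := \big((1 - \lambda)x + \lambda x_n,\ x^* - \nu g_n\big) \in P.\]
Call $n$ \emph{admissible} for $a$ if $\nu\bra{x}{g_n} \le \delta$. From \eqref{QPOS}, all large $n$ are admissible. Let $A' := \{a_n\colon a \in A,\ n \hbox{ admissible for } a\}$. This set is nonempty and bounded.

Let $b = (y,y^*) \in P_R$ and $n$ be admissible for $a$. Since $\lambda\nu\bra{x_n}{g_n} = 3\delta$,
\[q(a_n - b) = q(a - b) - 3\delta + \lambda\bra{x_n - x}{x^* - y^*} - \nu(1 - \lambda)\bra{x}{g_n} + \nu\bra{y}{g_n}.\]
On the right, the third term lies in $[-\delta,\delta]$ and the fourth lies in $[-\delta,0]$. The fifth is nonnegative, and is at most $\delta$ for all large $n$. This gives both inequalities in \eqref{PUSH}.

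It remains to prove that $A'$ is monotone. Let $a = (x,x^*)$ and $c = (y,y^*)$ be in $A$, with $n$ admissible for $a$ and $m$ admissible for $c$. Then
\begin{align*}
q(a_n - c_m) = {}&(1 - \lambda)q(a - c) + \lambda\bra{x_n - x_m}{x^* - y^*}\\
&- \nu(1 - \lambda)\bra{x - y}{g_n - g_m} - 12\delta\bra{x_n - x_m}{g_n - g_m}.
\end{align*}
If $n = m$, this is $(1 - \lambda)q(a - c) \ge 0$. If $n \ne m$, then \eqref{TRI} gives $\bra{x_n - x_m}{g_n - g_m} \le -\half$, and \eqref{QPOS} gives
\[\nu\bra{x - y}{g_n - g_m} \le \nu\bra{x}{g_n} + \nu\bra{y}{g_m} \le 2\delta.\]
Thus $q(a_n - c_m) \ge 0 - \delta - 2\delta + 6\delta > 0$.
\end{proof}

\section{A Cauchy sequence of monotone sets with no limit}\label{CAUCHYsec}
\begin{definition}
Define the quadratic form $\qt$ on $\RR \times (X \times X^*)$ by $\qt(t,b) := t^2 + q(b)$. A nonempty set $M$ in this space is \emph{positive} if $\qt \ge 0$ on $M - M$, and a point $p$ is \emph{related} to $M$ if $\inf\qt(M - p) \ge 0$. (This is an instance of the $L$--positivity of \cite[Section~3]{DENS}.)

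We write $r^+ := \max(r,0)$ and $r^- := \max(-r,0)$. If $M$ is nonempty and bounded and $b \in X \times X^*$, let
\[u_M(b) := \inf\big\{t - \sqrt{q(c - b)^-}\colon (t,c) \in M\big\} \in \RR.\]
If $\sigma \le t$ for all $(t,c) \in M$, then clearly
\begin{equation}\label{UREL}
\sigma \le u_M(b) \iff (\sigma,b) \hbox{ is related to } M.
\end{equation}
\end{definition}

In Theorem~\ref{CAUCHYthm} we can only place new points where $u_M$ is positive, but we need information about all points. The next lemma supplies it.

\begin{lemma}[The sliding lemma]\label{SLIDElem}
Let $M$ be a bounded positive subset of $\RR \times P_R$ on which the first coordinate attains its minimum, $t_*$. Let $\sigma < t_*$. Then there exists a monotone set $A \subset P_R$ such that $u_M \ge \sigma$ on $A$ and, for all $b \in P_R$,
\begin{equation}\label{SLIDE}
\inf q(A - b) \le -\big[(\sigma - u_M(b))^+\big]^2.
\end{equation}
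\end{lemma}
\begin{proof}
Let $U := \{b \in P_R\colon u_M(b) \ge \sigma\}$. If $(t_*,c) \in M$ then $c \in U$ by \eqref{UREL}, so $U \ne \emptyset$. From Zorn's lemma, there is a set $A$ that is maximal among the monotone subsets of $U$. Then
\begin{equation}\label{SLIDE1}
\hbox{for all } b \in U, \hbox{ there exists } a \in A \hbox{ such that } q(a - b) \le 0.
\end{equation}
(If $b \in A$, take $a = b$.) This proves \eqref{SLIDE} for $b \in U$.

Now let $b \in P_R$ and $s := u_M(b) < \sigma$. From \eqref{UREL}, $p := (s,b)$ is related to $M$. Choose $(t_n,c_n) \in M$ so that $t_n - r_n \to s$, where $r_n := \sqrt{q(c_n - b)^-}$. Since $t_n - s \ge t_* - s > 0$, we have $r_n > 0$ for all large $n$, and then $\qt\big((t_n,c_n) - p\big) = (t_n - s)^2 - r_n^2$. This tends to $0$, because $M$ is bounded.

Let $0 < \rho < t_* - \sigma$. By the above, there exists $m = (t,c) \in M$ such that $\qt(m - p) \le \rho^2$. Let
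\[\theta := \frac{\sigma + \rho - s}{t - s} \in \,]0,1[\,,\qquad p' := (1 - \theta)p + \theta m = (\sigma + \rho,b').\]
Since $P_R$ is convex, $b' \in P_R$. From \eqref{QUAD}, whenever $w$ is related to $M$,
\begin{equation}\label{SLIDE2}
\qt(p' - w) \ge (1 - \theta)\qt(p - w) - \rho^2.
\end{equation}
First take $w = (t',c') \in M$ in \eqref{SLIDE2}. Since $\qt(p - w) \ge 0$ and $t' - \sigma > \rho$,
\[q(b' - c') \ge -(t' - \sigma - \rho)^2 - \rho^2 \ge -(t' - \sigma)^2.\]
Thus $b' \in U$ by \eqref{UREL}, and \eqref{SLIDE1} provides $a \in A$ such that $q(a - b') \le 0$. Next take $w = (\sigma,a)$, which is related to $M$ by \eqref{UREL}. Then $\qt(p' - w) \le \rho^2$, and so \eqref{SLIDE2} gives
\[(\sigma - s)^2 + q(a - b) \le \frac{2\rho^2}{1 - \theta} = 2\rho^2\,\frac{t - s}{t - \sigma - \rho} \le 2\rho^2\,\frac{t_* - s}{t_* - \sigma - \rho}.\]
We obtain \eqref{SLIDE} by letting $\rho \to 0$.
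\end{proof}

We come to the main result of the first part of the paper. It will be used in Theorem~\ref{DOMthm}.

\begin{theorem}[The theorem of the missing limit]\label{CAUCHYthm}
Let $t_0 > 0$ and $t_j := 10^{-j}t_0$. Then there exist monotone subsets $A_0,A_1,\dots$ of $P$ such that $A_0 = Q \times \{0\}$,
\begin{equation}\label{CAUCHY}
a \in A_i \hbox{ and } c \in A_j \quad\lr\quad q(a - c) \ge -(t_i - t_j)^2,
\end{equation}
and
\begin{equation}\label{NOLIMIT}
\hbox{for all } b \in P,\qquad \limsup\nolimits_{j \to \infty}\inf q(A_j - b) < 0.
\end{equation}
\end{theorem}
\begin{proof}
Suppose that bounded sets $A_0,\dots,A_j \subset P$ have been chosen so that $M_j := \bigcup_{i \le j}\{t_i\} \times A_i$ is positive. This is so when $j = 0$. Write $u_j := u_{M_j}$ and $\tau := t_{j+1}$. Choose $R_j \ge j + 1$ so that $A_0,\dots,A_j \subset P_{R_j}$. Lemma~\ref{SLIDElem}, with $M := M_j$ and $\sigma := 2\tau$, gives a monotone set $A \subset P_{R_j}$. Let $A_{j+1}$ be the set $A'$ given by Lemma~\ref{PUSHlem}, with $R := R_j$ and $\delta := 2\tau^2$.

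Let $(t,c) \in M_j$. Since $u_j \ge 2\tau$ on $A$, we have $\inf q(A - c) \ge -(t - 2\tau)^2$. From \eqref{PUSH} and the fact that $t \ge 10\tau$,
\[\inf q(A_{j+1} - c) \ge -(t - 2\tau)^2 - 10\tau^2 \ge -(t - \tau)^2.\]
As $A_{j+1}$ is monotone, $M_{j+1}$ is positive. So the induction continues, and \eqref{CAUCHY} holds. From \eqref{PUSH} and \eqref{SLIDE}, we also have
\begin{equation}\label{STEP}
b \in P_{R_j} \quad\lr\quad \inf q(A_{j+1} - b) \le -\big[(2t_{j+1} - u_j(b))^+\big]^2 - 2t_{j+1}^2.
\end{equation}

Now fix $b \in P$, and choose $k$ so that $b \in P_{R_j}$ for all $j \ge k$. From \eqref{STEP}, $\inf q(A_{k+1} - b) \le -2t_{k+1}^2$. Hence $u_{k+1}(b) \le -\gamma$, where $\gamma := (\sqrt2 - 1)t_{k+1} > 0$. The sets $M_j$ increase, so $u_j(b) \le -\gamma$ for all $j > k$. Another application of \eqref{STEP} gives $\inf q(A_{j+1} - b) \le -\gamma^2$ for all $j > k$. This proves \eqref{NOLIMIT}.
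\end{proof}

\section{Nearly finite domains}\label{DOMsec}
We will attach the sets $A_j$ to the terms of a sequence in a finite dimensional space. In Lemma~\ref{FINlem}, a Euclidean space is identified with its dual.

\begin{lemma}\label{FINlem}
Let $(Y,|\cdot|)$ be a nonzero finite dimensional Euclidean space, $F \subset Y$ have $\ell \ge 1$ elements, and $\eps > 0$. Then there exists a sequence of points $z_k = (y_k,\xi_k) \in Y \times Y$ $(k \ge 1)$ such that $F = \{y_1,\dots,y_\ell\}$ and:

\noindent{\rm(a)} For all $k$, $\gamma_k := \inf_{l \ne k}q(z_k - z_l) > 0$.

\noindent{\rm(b)} If $z = (y,\xi) \in Y \times Y$ and $\liminf_{k \to \infty}q(z_k - z) > 0$, then $\dist(y,F) \le 2\eps$.
\end{lemma}
\begin{proof}
We may decrease $\eps$, so suppose that distinct points of $F$ are more than $2\eps$ apart. Let $\beta(\xi) := \eps\xi/\sqrt{1 + |\xi|^2}$. Then $|\beta| < \eps$, and $\beta$ is strictly monotone, being the gradient of a strictly convex function. Let $F' := \{v - \beta(v)\colon v \in F\}$, and let $\Omega$ be the set of those $\xi \in Y$ that have a unique nearest point, $\psi(\xi)$, in $F'$. Then $\Omega$ is open and dense, and $\psi$ is monotone and locally constant on $\Omega$. If $v \in F$ then $v \in \Omega$ and $\psi(v) = v - \beta(v)$.

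Let $\rho(\xi) := \min\{\dist(\xi,Y \setminus \Omega),\,1/(1 + |\xi|)\}$, where $\dist(\xi,\emptyset) := \infty$. For each $i \ge 1$, choose a finite $1/(i + 2)$--net in the compact set $\{\xi\colon 1/(i + 1) \le \rho(\xi) \le 1/i\}$. Let $\Xi$ be the union of $F$ and these nets. Then $\Xi \subset \Omega$, every point of $\Xi$ is isolated in $\Xi$, and every $\zeta \in \Omega$ is at distance less than $\rho(\zeta)$ from some point of $\Xi$. In particular, $\Xi$ is infinite. Enumerate $\Xi$ without repetition as $\xi_1,\xi_2,\dots$, starting with the points of $F$, and put
\[y_k := \psi(\xi_k) + \beta(\xi_k).\]
Then $\{y_k\}$ is bounded, and $y_k = \xi_k$ for $k \le \ell$.

(a) Let $r := \dist(\xi_k,\Xi \setminus \{\xi_k\}) > 0$. For $l \ne k$, the monotonicity of $\psi$ and $\beta$ gives
\[q(z_k - z_l) \ge \bra{\beta(\xi_l) - \beta(\xi_k)}{\xi_l - \xi_k} \ge \min\nolimits_{|h| = r}\bra{\beta(\xi_k + h) - \beta(\xi_k)}{h} > 0.\]

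(b) Suppose that $\dist(y,F) > 2\eps$. Consider any sequence $\{\zeta_i\}$ in $\Omega$ with $\rho(\zeta_i) \to 0$, and choose $k(i)$ so that $|\xi_{k(i)} - \zeta_i| < \rho(\zeta_i)$. The segment joining these two points lies in $\Omega$, so $\psi(\xi_{k(i)}) = \psi(\zeta_i)$. No subsequence of $\{\zeta_i\}$ converges in $\Omega$, so $k(i) \to \infty$. Since $\{y_k\}$ is bounded,
\begin{equation}\label{FIN1}
\liminf\nolimits_{k \to \infty}q(z_k - z) \le \liminf\nolimits_{i \to \infty}\bra{y_{k(i)} - y}{\zeta_i - \xi}.
\end{equation}
It suffices to choose $\{\zeta_i\}$ so that the right side is at most $0$. If $\xi \notin \Omega$, take any sequence in $\Omega$ that converges to $\xi$. If $\xi \in \Omega$, let $d := y - \psi(\xi)$, so that $|d| > \eps$. Let $r_\infty := \sup\{r > 0\colon \xi + [0,r]d \subset \Omega\} \in \,]0,\infty]$, and take $\zeta_i := \xi + r_id$, where $0 < r_i < r_\infty$ and $r_i \to r_\infty$. Then $\rho(\zeta_i) \to 0$ and $\psi(\zeta_i) = \psi(\xi)$, from which
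\[\bra{y_{k(i)} - y}{\zeta_i - \xi} = r_i\bra{\beta(\xi_{k(i)}) - d}{d} \le r_i|d|(\eps - |d|) \le 0.\qedhere\]
\end{proof}

Theorem~\ref{DOMthm} will be used in Theorems~\ref{EXACTthm}, \ref{PARTNERthm} and \ref{GAPthm}. If $E$ is not reflexive, its hypothesis on $K$ is satisfied by $K = \eps E_1$, for any $\eps > 0$.

\begin{theorem}[The domain theorem]\label{DOMthm}
Let $F$ be a nonempty finite subset of $E$ and $\eta > 0$. Let $K$ be a bounded closed convex subset of $E$ that is not weakly compact, and that contains a neighborhood of $0$ in $\lin F$. Then there exists a maximally monotone $S\colon E \toto E^*$ such that
\begin{equation}\label{DOM1}
F \subset D(S) \subset F + K
\end{equation}
and
\begin{equation}\label{DOM2}
(s,s^*) \in G(S) \hbox{ and } w \in \conv F \quad\lr\quad \bra{s - w}{s^*} \ge -\eta.
\end{equation}
\end{theorem}
\begin{proof}
If $F = \{0\}$, take $G(S) = \{0\} \times E^*$. Otherwise, give $Y := \lin F$ a Euclidean norm $|\cdot|$. Let $X$ be a closed complement of $Y$, and $\pi$ be the projection onto $X$ along $Y$. We identify $E \times E^*$ with $(Y \times Y) \times (X \times X^*)$, so that $q(z,b) = q(z) + q(b)$.

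The set $(\pi - I)K$ is a bounded subset of $Y$. Consequently, $\pi K$ is not relatively weakly compact and, for a sufficiently small $\theta \in \,]0,\fourth]$,
\[H := \theta\pi K \subset \theta K + \theta(\pi - I)K \subset \fourth K + \fourth K = \half K.\]
We use Sections~\ref{PUSHsec} and \ref{CAUCHYsec} with this $X$ and $H$, so that $Q \subset \half K$. Choose $\eps > 0$ so that $\{y \in Y\colon |y| \le 2\eps\} \subset \half K$, and let $\ell$, $z_k$ and $\gamma_k$ be as in Lemma~\ref{FINlem}. Choose $t_0 > 0$ so that $t_0^2 \le \min\{\gamma_1,\dots,\gamma_\ell\}$, and let $t_j$ and $A_j$ be as in Theorem~\ref{CAUCHYthm}. Finally, choose integers
\[0 = j(1) = \dots = j(\ell) < j(\ell + 1) < j(\ell + 2) < \cdots\]
such that $t_{j(k)}^2 \le \gamma_k$ for all $k$. Let $N \subset X \times X^*$ be the graph of the normal cone multifunction of $Q$, and put
\[M := \big(\{z_1\} \times N\big) \cup \bigcup\nolimits_{k \ge 1}\big(\{z_k\} \times A_{j(k)}\big).\]

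We first show that $M$ is monotone. Each $A_j$ is monotone. If $k < l$, $a \in A_{j(k)}$ and $c \in A_{j(l)}$ then, from \eqref{CAUCHY},
\[q(z_k - z_l) + q(a - c) \ge \gamma_k - t_{j(k)}^2 \ge 0.\]
So the union over $k$ is monotone. The set $N$ is monotone too. If $(v,v^*) \in N$ and $c \in P$, then $q\big((v,v^*) - c\big) \ge q\big((v,0) - c\big)$ and $(v,0) \in A_0 = A_{j(1)}$. Thus $M$ is monotone.

Let $S$ be any maximally monotone multifunction such that $G(S) \supset M$. Since $(0,0) \in A_0$, we have $F \subset D(S)$. Now let $(z,b) \in G(S)$, where $z = (y,\xi)$ and $b = (x,x^*)$. For all $(v,v^*) \in N$ and $r > 0$,
\[q(z_1 - z) + \bra{v - x}{rv^* - x^*} \ge 0.\]
Letting $r \to \infty$, we see that $(x,0)$ is monotonically related to $N$. Since $N$ is maximally monotone, $x \in Q$, that is, $b \in P$. For all $k$, we have $q(z_k - z) \ge -\inf q(A_{j(k)} - b)$, and so \eqref{NOLIMIT} gives $\liminf_kq(z_k - z) > 0$. From Lemma~\ref{FINlem}(b), $y \in F + \half K$. Hence $y + x \in F + K$, which proves \eqref{DOM1}.

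For each $v \in F$, choose $v^* \in Sv$. If $(s,s^*) \in G(S)$ then $\bra{s - v}{s^*} \ge \bra{s - v}{v^*}$. Since $D(S)$ is bounded, these numbers have a common lower bound. Multiplying $S$ by a small positive constant preserves maximal monotonicity and \eqref{DOM1}, and gives \eqref{DOM2} for $w \in F$. The case $w \in \conv F$ follows by taking convex combinations.
\end{proof}

\begin{corollary}[Compact sets are nearly domains]\label{COMPACTcor}
Let $E$ be nonreflexive, $F$ be a nonempty compact subset of $E$, and $\eps > 0$. Then there exists a maximally monotone $S\colon E \toto E^*$ such that the Hausdorff distance between $D(S)$ and $F$ is at most $\eps$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{DOMthm} to a finite $\eps$--net in $F$, with $K := \eps E_1$.
\end{proof}

\section{The exact scope of the sum theorem}\label{SUMsec}
We call a closed convex set $C \subset E$ \emph{boundedly weakly compact} if $C \cap rE_1$ is weakly compact for all $r > 0$. The weakest of the constraint conditions in \cite[Theorem~8.4]{DENS} is that
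\begin{equation}\label{GCQ}
\textstyle\bigcup_{\lambda > 0}\lambda[\pi_1\dom\varphi_S - \pi_1\dom\varphi_T]\ \hbox{ is a closed linear subspace of } E.
\end{equation}
For maximally monotone $S$ and $T$, this follows from \eqref{CQ}, since $D(S) \subset \pi_1\dom\varphi_S$ and $D(T) \subset \pi_1\dom\varphi_T$.

We begin with the positive result. Its proof is that of \cite[Theorem~8.4]{DENS}, together with one observation, \eqref{WK1}.

\begin{theorem}[Sum theorem with a compactness constraint]\label{WKthm}
Let $S,T\colon E \toto E^*$ be maximally monotone and satisfy \eqref{GCQ}. Suppose that $D(S)$ is contained in a boundedly weakly compact closed convex set $C$. Then $S + T$ is maximally monotone and quasidense.
\end{theorem}
\begin{proof}
We first prove that
\begin{equation}\label{WK1}
x^* \in E^* \hbox{ and } x\dbs \in E\dbs \setminus \wh C \quad\lr\quad {\varphi_S}^*(x^*,x\dbs) = \infty.
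\end{equation}
By the Krein--\v{S}mulian theorem, $\wh C$ is weak$^*$ closed. So there exists $v^* \in E^*$ such that $\bra{v^*}{x\dbs} > \gamma := \sup_Cv^*$. Fix $(s,s^*) \in G(S)$. For $r > 0$, the definition of $\varphi_S$ gives $\varphi_S(s,s^* + rv^*) \le \bra{s}{s^*} + r\gamma$. Thus
\[{\varphi_S}^*(x^*,x\dbs) \ge \bra{s}{x^*} + \bra{s^* + rv^*}{x\dbs} - \bra{s}{s^*} - r\gamma,\]
and \eqref{WK1} follows by letting $r \to \infty$.

Define $h$ as in Lemma~\ref{KNOWNlem}(b), with $f := \varphi_S$ and $g := \varphi_T$. From Lemma~\ref{KNOWNlem}(a,b), $h \ge q$, $h$ is proper and convex, and
\[h^*(x^*,x\dbs) = \min\nolimits_{u^* \in E^*}\big[{\varphi_S}^*(x^* - u^*,x\dbs) + {\varphi_T}^*(u^*,x\dbs)\big].\]
By \eqref{WK1}, this is $\infty$ unless $x\dbs = \wh x$ for some $x \in E$. In that case Lemma~\ref{KNOWNlem}(a) shows that it is at least $\bra{x}{x^*}$, with equality exactly when $(x,x^*) \in G(S + T)$. Now apply Lemma~\ref{KNOWNlem}(c).
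\end{proof}

The first main result of this section says that the compactness constraint is exactly what is needed.

\begin{theorem}[The exact sum theorem]\label{EXACTthm}
Let $C$ be a nonempty closed convex subset of $E$, and $\mathcal M_C$ be the set of maximally monotone $S\colon E \toto E^*$ such that $D(S) \subset C$. Then {\rm(a)--(e)} are equivalent:

\noindent{\rm(a)} $C$ is boundedly weakly compact.

\noindent{\rm(b)} If $S \in \mathcal M_C$, $T$ is maximally monotone and \eqref{GCQ} holds, then $S + T$ is maximally monotone and quasidense.

\noindent{\rm(c)} If $S \in \mathcal M_C$ and $e^* \in E^*$, then $x \mapsto Sx + \bra{x}{e^*}e^*$ is maximally monotone.

\noindent{\rm(d)} Every $S \in \mathcal M_C$ is quasidense.

\noindent{\rm(e)} For every $S \in \mathcal M_C$, $\overline{D(S)}$ is convex.
\end{theorem}
\begin{proof}
Theorem~\ref{WKthm} gives (a)$\lr$(b). Taking $Tx = \bra{x}{e^*}e^*$ or $T = 0$ gives (b)$\lr$(c) and (b)$\lr$(d), and \cite[Theorem~11.4(d)]{DENS} gives (d)$\lr$(e).

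Suppose that (a) fails. We will show that (c) and (e) fail. These conditions are unaffected by a translation of $C$, so we may suppose that $\pm2e \in C$ for some $e \ne 0$. Choose $e^* \in E^*$ with $\bra{e}{e^*} = 1$, and $r \ge 2\|e\|$ so that $C \cap rE_1$ is not weakly compact. Let $K := \theta(C \cap rE_1)$, where $\theta \in \,]0,\half]$ is so small that $|e^*| \le \half$ on $K$. Let $S$ be given by Theorem~\ref{DOMthm}, with $F := \{e,-e\}$ and $\eta := \fourth$. Since $F + K \subset \half C + \half C = C$, we have $S \in \mathcal M_C$.

Now $\pm e \in D(S)$, while $|e^*| \ge \half$ on $D(S)$. So (e) fails. From \eqref{DOM2} with $w = 0$, for all $(s,s^*) \in G(S)$,
\[\big\langle s,\,s^* + \bra{s}{e^*}e^*\big\rangle \ge -\fourth + \fourth = 0.\]
Thus $(0,0)$ is monotonically related to the graph of the multifunction in (c). Since $0 \notin D(S)$, (c) fails.
\end{proof}

We now fix the second summand. We call $T$ \emph{affine skew} if there exist $x_0^* \in E^*$ and a continuous linear $V\colon E \to E^*$ such that $Tx = \{x_0^* + Vx\}$ and $\bra{x}{Vx} = 0$ for all $x \in E$. Lemma~\ref{SKEWlem} will be used in Theorem~\ref{PARTNERthm}.

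\begin{lemma}\label{SKEWlem}
Let $T$ be maximally monotone and not affine skew, and $\intr D(T) \ne \emptyset$. Then there exist $(a,a^*),(c,c^*) \in G(T)$ such that $a \in \intr D(T)$ and $\bra{c - a}{c^* - a^*} > 0$.
\end{lemma}
\begin{proof}
Suppose not. Let $G_0 := \{(y,y^*) \in G(T)\colon y \in \intr D(T)\}$. After a translation, $(0,0) \in G_0$. Then $q = 0$ on $G(T) - G_0$, and in particular on $G(T)$. Consequently,
\begin{equation}\label{SKEW1}
\bra{x}{y^*} + \bra{y}{x^*} = 0
\end{equation}
for all $(x,x^*) \in G(T)$ and $(y,y^*) \in G_0$. By linearity, \eqref{SKEW1} holds for all $(x,x^*) \in \lin G(T)$ and $(y,y^*) \in \Gamma := \lin G_0$. Since $\pi_1\Gamma = E$, it follows that $(0,x^*) \in \lin G(T)$ only if $x^* = 0$. Hence $\lin G(T) = \Gamma$, and this is the graph of a linear map $V\colon E \to E^*$. From \eqref{SKEW1}, $\bra{x}{Vy} = -\bra{y}{Vx}$ for all $x,y \in E$, and so $V$ is continuous by the closed graph theorem. As $\Gamma$ is monotone, $G(T) = \Gamma$. Thus $T$ is affine skew, a contradiction.
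\end{proof}

\begin{theorem}[Sums with a prescribed summand]\label{PARTNERthm}
Let $T\colon E \toto E^*$ be maximally monotone and $\intr D(T) \ne \emptyset$. Then {\rm(a)} and {\rm(b)} are equivalent:

\noindent{\rm(a)} $S + T$ is maximally monotone for every maximally monotone $S$ such that $D(S) \cap \intr D(T) \ne \emptyset$.

\noindent{\rm(b)} $E$ is reflexive or $T$ is affine skew.
\end{theorem}
\begin{proof}
If $E$ is reflexive then (a) is Rockafellar's theorem, or Theorem~\ref{WKthm} with $C = E$. If $T$ is affine skew then $(x,x^*) \mapsto (x,x^* + Tx)$ is a bijection of $E \times E^*$ that preserves the value of $q$ on differences, and (a) follows.

Suppose that (b) fails. From Lemma~\ref{SKEWlem} and a translation, we may suppose that $(0,0) \in G(T)$, $0 \in \intr D(T)$, $(c,c^*) \in G(T)$ and $\kappa := \bra{c}{c^*} > 0$. Choose $\alpha > 0$ so that $-\alpha c \in \intr D(T)$. Let $F := \{-\alpha c,2c\}$ and $(w,w^*) := (\half c,\half c^*)$. We claim that there exists $\eps \in \,]0,\half\|c\|[\,$ such that
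\begin{equation}\label{PART1}
(x,x^*) \in G(T) \hbox{ and } \dist(x,F) \le \eps \quad\lr\quad \bra{x - w}{x^* - w^*} \ge \kappa/8.
\end{equation}

If not, there exist $t \in \{-\alpha,2\}$ and $(v_n,v_n^*) \in G(T)$ such that $v_n \to tc$ and $\bra{v_n - w}{v_n^* - w^*} < \kappa/8$. From \eqref{QUAD} and the monotonicity of $T$,
\[\bra{v_n - w}{v_n^* - w^*} = \half\bra{v_n}{v_n^*} + \half\bra{v_n - c}{v_n^* - c^*} - \fourth\kappa \ge \half\bra{v_n}{v_n^*} - \fourth\kappa.\]
Thus $\bra{v_n}{v_n^*} \le \kappa$. By local boundedness, there exist $r,R > 0$ such that each $z \in rE_1$ has some $z^* \in Tz$ with $\|z^*\| \le R$. Monotonicity gives
\[\bra{z}{v_n^*} \le \bra{v_n}{v_n^*} - \bra{v_n - z}{z^*} \le \kappa + R(\|v_n\| + r).\]
So $\{v_n^*\}$ is bounded and, passing to a subsequence, $\bra{c}{v_n^*} \to \sigma \in \RR$. Comparing $(v_n,v_n^*)$ with $(0,0)$ and with $(c,c^*)$, we obtain in the limit $t\sigma \ge 0$ and $(t - 1)(\sigma - \kappa) \ge 0$. Thus either $t < 0$ and $\sigma \le 0$, or $t = 2$ and $\sigma \ge \kappa$. In both cases,
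\[\lim\nolimits_n\bra{v_n - w}{v_n^* - w^*} = (t - \half)(\sigma - \half\kappa) \ge \kappa/4.\]
This contradiction proves the claim.

Let $S$ be given by Theorem~\ref{DOMthm}, with $K := \eps E_1$ and $\eta := \kappa/8$. Then $-\alpha c \in D(S) \cap \intr D(T)$. Since $w \in \conv F$, we can add \eqref{DOM2} and \eqref{PART1}, which shows that $(w,w^*)$ is monotonically related to $G(S + T)$. However, $\dist(w,F) > \eps$, and so $w \notin D(S)$. Thus (a) fails.
\end{proof}

\begin{remark}
The two summands do not play the same role. Yao proved in \cite{YAO} that $S + T$ is maximally monotone if \eqref{CQ} holds and the sum of $S$ and the normal cone multifunction of $\overline{D(T)}$ is of type (FPV). By \cite[Theorems~7.5 and 8.4]{DENS} and \cite[Theorem~5.2]{SURVEY}, this applies whenever $S$ is quasidense. So, under \eqref{CQ}, maximality of the sum does not need the quasidensity of $T$. Theorem~\ref{PARTNERthm} shows that no nontrivial assumption on $T$ alone can replace the quasidensity of $S$.
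\end{remark}

\begin{problem}
Which maximally monotone $T$ have the property that $S + T$ is maximally monotone for all maximally monotone $S$ satisfying \eqref{GCQ}? Theorems~\ref{WKthm} and \ref{PARTNERthm} give the answer when $\intr D(T) \ne \emptyset$, but only a sufficient condition otherwise.
\end{problem}

\section{Negative alignment and reflexivity}\label{ANAsec}
We now move half of the gap in the domain over to the range, by means of the partial inverse of Spingarn \cite{SPINGARN}.

\begin{theorem}[Simultaneous gaps]\label{GAPthm}
Let $E$ be nonreflexive and $\eta > 0$. Then there exist a maximally monotone $S\colon E \toto E^*$, $e_1^* \in E^*$ and $e_2 \in E$ such that $\|e_1^*\| = \|e_2\| = 1$ and, for all $(s,s^*) \in G(S)$,
\begin{equation}\label{GAP}
|\bra{s}{e_1^*}| \ge 1,\qquad |\bra{e_2}{s^*}| \ge 1 \qquad\hbox{and}\qquad \bra{s}{s^*} \ge -\eta.
\end{equation}
Each of $\bra{s}{e_1^*}$ and $\bra{e_2}{s^*}$ takes both signs on $G(S)$.
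\end{theorem}
\begin{proof}
Choose $e_1,e_2 \in E$ and $e_1^*,e_2^* \in E^*$ such that $\bra{e_i}{e_j^*} = \delta_{ij}$ and $\|e_1^*\| = \|e_2\| = 1$. Let $S_0$ be given by Theorem~\ref{DOMthm}, with $F := \{\pm2(e_1 + e_2)\}$ and $K := \eps E_1$, where $\eps\max\{1,\|e_2^*\|\} = 1$. For $i = 1,2$, the functional $e_i^*$ takes both signs on $D(S_0)$, and $|e_i^*| \ge 1$ there. From \eqref{DOM2}, $q \ge -\eta$ on $G(S_0)$. Define
\[\Pi(x,x^*) := \big(x + (v - u)e_2,\ x^* + (u - v)e_2^*\big),\quad\hbox{where } u := \bra{x}{e_2^*},\ v := \bra{e_2}{x^*}.\]
Then $\Pi$ is a linear involution of $E \times E^*$, and $q \circ \Pi = q$. So $G(S) := \Pi\big(G(S_0)\big)$ is maximally monotone, and $q \ge -\eta$ on $G(S)$. Finally, if $(s,s^*) = \Pi(x,x^*)$ then $\bra{s}{e_1^*} = \bra{x}{e_1^*}$ and $\bra{e_2}{s^*} = \bra{x}{e_2^*}$.
\end{proof}

\begin{definition}
Let $S\colon E \toto E^*$ be maximally monotone.

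(a) $S$ is of \emph{type (ANA)} if, for every $(w,w^*) \notin G(S)$, the infimum of
\[\frac{\bra{s - w}{s^* - w^*}}{\|s - w\|\|s^* - w^*\|}\]
over those $(s,s^*) \in G(S)$ with $s \ne w$ and $s^* \ne w^*$ is $-1$.

(b) $S$ is of \emph{type (FPV)} if, for every open convex $U \subset E$ that meets $D(S)$, each point of $U \times E^*$ that is monotonically related to $G(S) \cap (U \times E^*)$ lies in $G(S)$.

(c) $S$ is \emph{strongly maximal} if $G(S)$ meets every set $Z$ of the following kind. First, $Z$ is either $\{w\} \times W$, with $W$ nonempty, convex and weak$^*$ compact, or $W \times \{w^*\}$, with $W$ nonempty, convex and weakly compact. Second, $\max q(a - Z) \ge 0$ for all $a \in G(S)$.
\end{definition}

\begin{theorem}[Characterizations of reflexivity]\label{REFLthm}
For a nonzero Banach space $E$, {\rm(a)--(h)} are equivalent. Here $S$ and $T$ range over the maximally monotone multifunctions from $E$ into $E^*$.

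\noindent{\rm(a)} $E$ is reflexive.

\noindent{\rm(b)} Every $S$ is quasidense.

\noindent{\rm(c)} $S + T$ is maximally monotone whenever $D(S) \cap \intr D(T) \ne \emptyset$.

\noindent{\rm(d)} $\overline{D(S)}$ is convex for every $S$.

\noindent{\rm(e)} $\overline{R(S)}$ is convex for every $S$.

\noindent{\rm(f)} Every $S$ is of type (ANA).

\noindent{\rm(g)} Every $S$ is of type (FPV).

\noindent{\rm(h)} Every $S$ is strongly maximal.
\end{theorem}
\begin{proof}
The equivalence of (a)--(d) follows from Theorem~\ref{EXACTthm} with $C = E$. A quasidense maximally monotone multifunction has the properties in (e) and (f) by \cite[Theorems~11.4(d) and 11.9]{DENS}, and those in (g) and (h) by \cite[Theorems~5.2 and 5.8]{SURVEY}. So (b) implies (e)--(h).

Now suppose that $E$ is not reflexive, and let $S$ be as in Theorem~\ref{GAPthm}, with $0 < \eta < 1$. Then $\overline{R(S)}$ is disconnected, so (e) fails. We have $0 \notin D(S)$ and, from \eqref{GAP},
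\[\bra{s}{s^*} \ge -\eta\|s\|\|s^*\|\quad\hbox{for all } (s,s^*) \in G(S).\]
So (f) fails at $(w,w^*) = (0,0)$. Let $U := \{x \in E\colon \bra{x}{e_1^*} > -1\}$, which contains $0$ and meets $D(S)$. If $(s,s^*) \in G(S)$ and $s \in U$, then $\bra{s}{s^* + e_1^*} \ge 1 - \eta > 0$. So (g) fails at $(0,-e_1^*)$. Finally, let $Z := \{0\} \times [-1,1]e_1^*$. For all $(s,s^*) \in G(S)$,
\[\max q\big((s,s^*) - Z\big) = \bra{s}{s^*} + |\bra{s}{e_1^*}| > 0.\]
Since $G(S) \cap Z = \emptyset$, (h) fails.
\end{proof}

\begin{remark}[Parallel sums]
In every nonreflexive space, the quasidensity of $S$ is also needed in the parallel sum theorem, \cite[Theorem~8.8(e)]{DENS}. Let $S$ be as in Theorem~\ref{GAPthm} with $\eta = 1$, and define $T$ by $T^{-1}x^* := \bra{e_2}{x^*}e_2$. Then $T$ is the subdifferential of the function that equals $\half t^2$ at $te_2$ and $\infty$ off $\RR e_2$. So $T$ is quasidense, and $R(T) = E^*$. The continuous monotone linear map $x^* \mapsto \bra{e_2}{x^*}\wh{e_2}$ from $E^*$ into $E\dbs$ is maximally monotone, so it coincides with the Fitzpatrick extension of $T$. Thus $T$ satisfies all the hypotheses of that theorem.

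The graph of $(S^{-1} + T^{-1})^{-1}$ consists of the points $\big(s + \bra{e_2}{s^*}e_2,\,s^*\big)$ with $(s,s^*) \in G(S)$. From \eqref{GAP}, $q \ge 0$ on this graph, and the graph does not contain $(0,0)$. Hence the parallel sum is not maximally monotone.
\end{remark}

\end{document}
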